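\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dn}{\downarrow}
\newcommand{\fh}{\widehat f}

\title{An Optimal Non-Clairvoyant Algorithm for Weighted Completion Time under Polymatroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A non-clairvoyant scheduler learns the size of a job only when the job finishes. For $n$ jobs available at time zero on one machine, Motwani, Phillips, and Torng showed that the best deterministic competitive ratio for total completion time is $2-\frac{2}{n+1}$. When the jobs have weights and their processing rates are constrained by a polymatroid, the best published upper bound is $4$, due to J\"ager, Lindermayr, and Megow.

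We close this gap. For every polymatroid and all weights, Proportional Fairness is $(2-\frac{2}{n+1})$-competitive on $n$ jobs available at time zero. This is optimal among deterministic algorithms for every $n$, and the limit $2$ is optimal among randomized algorithms.

We also prove the ratio $2$ in a larger model. There each job divides its time among modes of unrelated speeds, and an arbitrary polymatroid constrains the joint use of the modes.

The proof takes the prices given by the density decomposition of the unfinished jobs, scales them by a uniform factor in $[0,1]$, and sorts the price history of each job separately. The sorted prices give a lower bound on the cost of every schedule, and submodularity ensures that sorting does not increase their total cost.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Non-clairvoyant scheduling is a basic model for sharing a resource among jobs of unknown size. In the setting of Motwani, Phillips, and Torng~\cite{MPT94}, $n$ jobs are waiting at time zero for one machine. The scheduler may preempt freely, but it discovers how much work a job needs only by finishing it. The goal is to minimize the sum of the completion times, and the benchmark is the best schedule that knows all sizes.

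Motwani et al.\ proved that Round Robin, which splits the machine equally among the unfinished jobs, has competitive ratio $2-\frac{2}{n+1}$. They also proved that no deterministic algorithm does better, and that randomization cannot give a constant below $2$. The ratio $2$ was later obtained for weighted jobs by Kim and Chwa~\cite{KC03}, and for weighted jobs on identical machines by Beaumont, Bonichon, Eyraud-Dubois, and Marchal~\cite{BBEM12}.

Im, Kulkarni, and Munagala~\cite{IKM18} introduced a much more general model, \emph{polytope scheduling}, in which the vector of processing rates must lie in a given packing polytope at all times. The natural analogue of Round Robin is then \emph{Proportional Fairness} (PF), which maximizes the weighted sum of the logarithms of the rates. Im et al.\ showed that PF has a constant competitive ratio for total weighted completion time on every such polytope.

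A central special case is that of a \emph{polymatroid}, where each set $S$ of jobs can be served at total rate at most $f(S)$ for a monotone submodular function $f$. Polymatroids describe machines of different speeds~\cite{FG86}, jobs restricted to subsets of the machines, transfers from a common source through a capacitated network~\cite{Meg74}, and multiple-access channels~\cite{TH98}. They also describe any system in which the jobs running together must be independent in a matroid.

J\"ager, Lindermayr, and Megow~\cite{JLM25} greatly sharpened the analysis of PF. They proved the ratio $27$ for all polytopes. They proved the ratio $4$ for \emph{monotone} instances, in which removing a job never lowers the PF rate of another job; polymatroids have this property~\cite{JV10,IKM18}. Both bounds allow release dates. For jobs available at time zero, they obtained $3.62$ on unrelated machines, and the optimal ratio $2$ on related machines and for restricted assignment when all weights are equal.

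For jobs available at time zero, the optimal ratio on polymatroids was thus left between $2$ and $4$. The question is whether a general polymatroid makes ignorance of the job sizes more costly than a single machine does.

\subsection{Our results and techniques}
\label{subsec:results}

We show that it does not. For every polymatroid, all positive weights, and $n$ jobs available at time zero, the completion times $C_j$ of PF satisfy
\[
\sum_j w_jC_j\leq\Bigl(2-\frac{2}{n+1}\Bigr)\OPT .
\]
This is Theorem~\ref{thm:main}, and it matches the single-machine lower bound for every $n$.

On a polymatroid, PF can be computed by repeatedly extracting a set of unfinished jobs with the largest ratio of weight to capacity and contracting it. We call this ratio the \emph{price} of the jobs in the set. A job $j$ with price $\pi_j(u)$ at time $u$ runs at rate $w_j/\pi_j(u)$. At these prices, no feasible rate vector costs more than the total weight of the unfinished jobs.

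To bound $\OPT$ from below, we charge the optimal schedule for the capacity it uses. The prices $\pi_j(u)$ are tied to the timing of PF, which may be very different from that of the optimal schedule, so we first transform them. We consider the values $\theta\pi_j(u)$ over all times $u$ and all $\theta\in[0,1]$, and sort them into a non-increasing function $\pi_j^\dn$ of time. This is done for each job separately.

The sorted prices have two properties. First, if $p_j$ is the size of job $j$, then
\[
p_j\pi_j^\dn(t)\geq w_j(C_j-t)\qquad\text{for every }t\geq0 .
\]
So a schedule that finishes $j$ earlier than PF pays at least what it saves. Second, every schedule pays at most $\frac12\sum_jw_jC_j$ in total. The factor $\frac12$ is the mean of $\theta$, and submodularity shows that sorting adds no cost. Hence no schedule saves more than half of the cost of PF.

The argument extends beyond polymatroid rate regions. In Section~\ref{sec:modes}, each job has several modes with arbitrary speeds, it divides its time among them, and a polymatroid constrains the modes of all jobs together. For example, the jobs may run on unrelated machines, subject to the condition that the busy machines are independent in a matroid. The time constraint of a job then has a price of its own. We sort this price too, and charge it backwards from the job's completion time in the optimal schedule. This gives the optimal ratio $2$ (Theorem~\ref{thm:modes}).

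Table~\ref{tab:bounds} lists the bounds.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{0.44\textwidth}|c|c|}
\hline
\textbf{Constraint} & \textbf{Published upper bound} & \textbf{This work}\\
\hline
One machine or identical machines & $2$~\cite{KC03,BBEM12} & $2-\frac{2}{n+1}$\\
\hline
Related machines or restricted assignment & $3.62$; $2$ for equal weights~\cite{JLM25} & $2-\frac{2}{n+1}$\\
\hline
General polymatroid & $4$~\cite{JLM25} & $2-\frac{2}{n+1}$\\
\hline
General polymatroid with modes & $27$~\cite{JLM25} & $2$\\
\hline
\end{tabular}
\caption{Non-clairvoyant competitive ratios for total weighted completion time, with $n$ jobs available at time zero. Every row has the lower bound $2-\frac{2}{n+1}$ for deterministic algorithms and $2-\frac{4}{n+3}$ for randomized algorithms~\cite{MPT94}.}
\label{tab:bounds}
\end{table}

\subsection{Comparison with related work and computational aspects}
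\label{subsec:related}

Our analysis is a form of dual fitting, in the tradition of Anand, Garg, and Kumar~\cite{AGK12}, although we do not need to write down a linear relaxation. The idea of building the dual solution from the Lagrange multipliers of PF is due to Im et al.~\cite{IKM18}. J\"ager et al.~\cite{JLM25} reach the ratio $2$ in their special cases by splitting the instance into structured pieces and proving that the optimum is superadditive over the pieces. We need neither superadditivity nor monotonicity of the rates.

The tools we use are classical. The density decomposition is Fujishige's construction of the lexicographically optimal base~\cite{Fuj80}, and Jain and Vazirani~\cite{JV10} studied it as a market equilibrium. We use it as Kalantarzadeh and Pashkovich~\cite{KP26} do for matroids: each extracted block is priced at its density, so that every feasible vector costs at most the total weight. Lemma~\ref{lem:sorting} is a case of Lorentz's rearrangement inequality~\cite{Lor53}, and Lemma~\ref{lem:two-prices} is the standard bound on the rearrangement of a sum~\cite{BS88}. We prove both in the form needed here. Our contribution is the dual solution obtained by scaling and sorting the prices.

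On a polymatroid given by a value oracle, the PF rates can be computed exactly in polynomial time. With modes, they solve a convex program, and the analysis tolerates approximate solutions. The sorted prices appear only in the analysis.

Our optimality claims concern jobs available at time zero. With release dates the same proofs give the ratio $3$ (Remark~\ref{rem:release}), and we do not determine the optimal ratio in that setting.

\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} defines the model and PF, and recalls the facts about polymatroids that we use. Section~\ref{sec:polymatroid} proves the ratio $2-\frac{2}{n+1}$ for polymatroids. Section~\ref{sec:modes} treats jobs with several modes. The appendix recalls the proof of the lower bounds and gives the polynomial-time implementation.

\section{Preliminaries}
\label{sec:preliminaries}

For a vector $z$ and a set $S$, we write $z(S):=\sum_{e\in S}z_e$. For a real number $a$, we write $a^+:=\max\{a,0\}$.

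\subsection{Online Model and Competitive Ratio}

Let $J$ be a set of $n$ jobs. Job $j$ has a size $p_j>0$, a weight $w_j>0$, and a release date $r_j\geq0$. A \emph{rate region} is a downward-closed polytope $Y\subseteq\R_+^J$ such that
\[
\rho_j:=\max_{x\in Y}x_j>0\qquad\text{for every }j\in J .
\]

\begin{definition}[Schedule]
A \emph{schedule} is a measurable map $x:\R_+\to Y$ of bounded support such that, for every job $j$, we have $x_j(t)=0$ for $t<r_j$ and $\int_0^\infty x_j(t)\,dt=p_j$. The \emph{completion time} of $j$ is the least $T_j$ with $\int_0^{T_j}x_j(t)\,dt=p_j$. The \emph{cost} of the schedule is $\sum_jw_jT_j$, and $\OPT$ is the infimum of the costs of all schedules.
\end{definition}

\begin{definition}[Non-clairvoyant algorithm]
A \emph{non-clairvoyant} algorithm chooses the rates online. At each time it knows the released jobs, their weights, the restriction of $Y$ to them, and the completions that have occurred. It does not know the size of any unfinished job. It is \emph{$c$-competitive} on a class of instances if its expected cost is at most $c\cdot\OPT$ on each of them.
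\end{definition}

A single machine is the rate region $\{x\in\R_+^J:x(J)\leq1\}$. The following lower bounds are known; Appendix~\ref{app:lower} recalls their short proofs.

\begin{lemma}[Motwani, Phillips, and Torng~\cite{MPT94}]
\label{lem:lower}
Consider $n$ jobs of weight $1$ and release date $0$ on a single machine. Every deterministic non-clairvoyant algorithm has competitive ratio at least $2-\frac{2}{n+1}$. Every randomized one has competitive ratio at least $2-\frac{4}{n+3}$.
\end{lemma}

\subsection{Proportional Fairness}

A job is \emph{alive} if it is released and unfinished. Let $A(u)$ be the set of alive jobs at time $u$.

\begin{definition}[Proportional Fairness and its prices]
At time $u$, PF uses the rate vector $y(u)$ that maximizes
\[
\sum_{j\in A(u)}w_j\log y_j
\]
over all $y\in Y$ that vanish outside $A(u)$. The \emph{price} of job $j$ at time $u$ is
\[
\pi_j(u):=
\begin{cases}
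w_j/y_j(u),&j\in A(u),\\
0,&j\notin A(u).
\end{cases}
\]
\end{definition}

The maximizer is unique and positive on $A(u)$, and it changes only when a job is released or completed. Throughout the paper, $C_j$ denotes the completion time of $j$ under PF, and
\[
H:=\max_jC_j,\qquad F_j:=C_j-r_j,\qquad F:=\sum_{j\in J}w_jF_j .
\]
When all release dates are zero, $F$ is the cost of PF. Since job $j$ is alive exactly during $[r_j,C_j)$,
\begin{equation}
\label{eq:flow}
F=\int_0^Hw(A(u))\,du .
\end{equation}

\subsection{Polymatroids}

Let $E$ be a finite set, and let $f:2^E\to\R_+$ be monotone and submodular, with $f(\emptyset)=0$. The \emph{polymatroid} of $f$ is
\[
P_f:=\{z\in\R_+^E:z(S)\leq f(S)\text{ for every }S\subseteq E\}.
\]
We write $f(S\mid D):=f(S\cup D)-f(D)$. The \emph{Lov\'asz extension}~\cite{Lov83} of $f$ is
\[
\fh(a):=\int_0^\infty f(\{e\in E:a_e>b\})\,db,\qquad a\in\R_+^E .
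\]
Edmonds' greedy theorem~\cite{Edm70} states that
\begin{equation}
\label{eq:edmonds}
\fh(a)=\max_{z\in P_f}\sum_{e\in E}a_ez_e\qquad\text{for every }a\in\R_+^E .
\end{equation}
Thus $\fh(a)$ is the most that a feasible vector can cost at prices $a$. In particular, $\fh(\theta a)=\theta\fh(a)$ for $\theta\geq0$.

\section{A \texorpdfstring{$(2-\frac{2}{n+1})$}{(2-2/(n+1))}-Competitive Algorithm for Polymatroid Scheduling}
\label{sec:polymatroid}

In this section the rate region is a polymatroid $Y=P_f$ on the ground set $J$, with $\rho_j=f(\{j\})>0$ for every job. We first describe the PF prices explicitly, then sort them, and finally compare PF with an arbitrary schedule.

\subsection{The Extraction Procedure}

Given the set $A$ of alive jobs, the following procedure finds a set with the least capacity per unit of weight, divides that capacity in proportion to the weights, and contracts the set.

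\begin{algorithm}[H]
\caption{\textsc{DensityRates}$(f,w,A)$}
\label{alg:extract}
\begin{algorithmic}[1]
\State $D_0\gets\emptyset$, $i\gets0$, and $\pi_j\gets0$, $y_j\gets0$ for every $j\in J$
\While{$D_i\neq A$}
\State $i\gets i+1$
\State Choose a nonempty $S_i\subseteq A\setminus D_{i-1}$ minimizing $f(S\mid D_{i-1})/w(S)$, and call the minimum $\gamma_i$
\State $y_j\gets\gamma_iw_j$ and $\pi_j\gets1/\gamma_i$ for every $j\in S_i$
\State $D_i\gets D_{i-1}\cup S_i$
\EndWhile
\State \Return $y$ and $\pi$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Density prices]
\label{lem:density}
The procedure is well defined, and it returns the PF rates and prices for the alive set $A$. Moreover,
\[
\fh(\pi)=w(A).
\]
\end{lemma}

\begin{proof}
We may assume that $A\neq\emptyset$. Let $S_1,\ldots,S_\ell$ be the extracted sets. Since $f$ is positive on nonempty sets, $\gamma_1>0$. For $i<\ell$, the choice of $S_i$ gives
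\[
f(S_i\cup S_{i+1}\mid D_{i-1})\geq\gamma_i\,w(S_i\cup S_{i+1}).
\]
Subtracting $f(S_i\mid D_{i-1})=\gamma_iw(S_i)$ leaves $f(S_{i+1}\mid D_i)\geq\gamma_iw(S_{i+1})$. Hence
\[
0<\gamma_1\leq\cdots\leq\gamma_\ell ,
\]
and the prices are well defined.

For every $X\subseteq J$, the choice of the sets $S_i$ and submodularity give
\[
y(X)=\sum_{i=1}^\ell\gamma_iw(X\cap S_i)
\leq\sum_{i=1}^\ell f(X\cap S_i\mid D_{i-1})
\leq\sum_{i=1}^\ell f(X\cap S_i\mid X\cap D_{i-1})
=f(X\cap A)\leq f(X).
\]
So $y\in P_f$. The prices do not increase along $S_1,\ldots,S_\ell$, so the definition of $\fh$ gives
\[
\fh(\pi)=\sum_{i=1}^\ell\frac{f(D_i)-f(D_{i-1})}{\gamma_i}=\sum_{i=1}^\ell w(S_i)=w(A).
\]
Finally, let $x\in P_f$ be positive on $A$. Using $\log v\leq v-1$, the identity $\pi_j=w_j/y_j$, and~\eqref{eq:edmonds},
\[
\sum_{j\in A}w_j\log\frac{x_j}{y_j}\leq\sum_{j\in A}\pi_jx_j-w(A)\leq\fh(\pi)-w(A)=0 .
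\]
Thus $y$ is the PF rate vector.
\end{proof}

\subsection{The Sorted Prices}
\label{subsec:sorted}

Let $\Omega:=[0,H]\times[0,1]$, and let $\mu$ be Lebesgue measure on $\Omega$. A \emph{price history} is a step function $a:[0,H]\to\R_+$ with finitely many steps.

\begin{definition}[Sorted price]
For a price history $a$ and $b,t\geq0$, define
\[
m_a(b):=\mu\{(u,\theta)\in\Omega:\theta a(u)>b\},
\qquad
a^\dn(t):=\min\{b\geq0:m_a(b)\leq t\}.
\]
For a vector of price histories, we apply this operation to each coordinate separately.
\end{definition}

The function $m_a$ is non-increasing and right-continuous, and it vanishes for large $b$. So the minimum exists, and
\begin{equation}
\label{eq:inverse}
a^\dn(t)>b\quad\Longleftrightarrow\quad m_a(b)>t .
\end{equation}
Computing the area of the set of pairs $(t,b)$ in~\eqref{eq:inverse} in two ways gives
\begin{equation}
\label{eq:half}
\int_0^\infty a^\dn(t)\,dt=\int_0^\infty m_a(b)\,db=\int_\Omega\theta a(u)\,d\mu=\frac12\int_0^Ha(u)\,du .
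\end{equation}

The next lemma is the vector version of~\eqref{eq:half}. Different coordinates are sorted in different orders, so the vector $a^\dn(t)$ may combine prices that never occurred together. Submodularity shows that this can only lower the total cost.

\begin{lemma}[Cost of the sorted prices]
\label{lem:sorting}
Let $P_f$ be a polymatroid on a ground set $E$, and let $a=(a_e)_{e\in E}$ be a vector of price histories. Then
\[
\int_0^\infty\fh\bigl(a^\dn(t)\bigr)\,dt\leq\frac12\int_0^H\fh\bigl(a(u)\bigr)\,du .
\]
\end{lemma}

\begin{proof}
Let $m(b)\in\R_+^E$ be the vector with coordinates $m_{a_e}(b)$. By the definition of $\fh$, by~\eqref{eq:inverse}, and by Tonelli's theorem,
\begin{equation}
\label{eq:swap}
\int_0^\infty\fh\bigl(a^\dn(t)\bigr)\,dt
=\int_0^\infty\!\!\int_0^\infty f(\{e:m_{a_e}(b)>t\})\,dt\,db
=\int_0^\infty\fh\bigl(m(b)\bigr)\,db .
\end{equation}
Fix $b\geq0$, and let $S_b(u,\theta):=\{e:\theta a_e(u)>b\}$. For every $z\in P_f$,
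\[
\sum_{e\in E}z_e\,m_{a_e}(b)=\int_\Omega z\bigl(S_b(u,\theta)\bigr)\,d\mu\leq\int_\Omega f\bigl(S_b(u,\theta)\bigr)\,d\mu .
\]
By~\eqref{eq:edmonds}, the right-hand side is therefore an upper bound on $\fh(m(b))$. Substituting it into~\eqref{eq:swap} and integrating over $b$ first, we obtain
\[
\int_0^\infty\fh\bigl(a^\dn(t)\bigr)\,dt
\leq\int_\Omega\fh\bigl(\theta a(u)\bigr)\,d\mu
=\int_0^1\theta\,d\theta\int_0^H\fh\bigl(a(u)\bigr)\,du . \qedhere
\]
\end{proof}

We now show that the sorted price of a job is high at early times. This holds for every rate region.

\begin{lemma}[Price of early processing]
\label{lem:early}
Run PF on any rate region. For every job $j$ and every $t\geq0$,
\[
p_j\,\pi_j^\dn(t)\geq w_j(F_j-t).
\]
\end{lemma}

\begin{proof}
Let $b:=\pi_j^\dn(t)$, so that $m_{\pi_j}(b)\leq t$. For $u\in[r_j,C_j)$, we have $\theta\pi_j(u)>b$ exactly when $\theta>by_j(u)/w_j$. At all other times $\pi_j(u)=0$. Since PF gives job $j$ exactly $p_j$ units of work,
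\[
t\geq m_{\pi_j}(b)
=\int_{r_j}^{C_j}\Bigl(1-\frac{b\,y_j(u)}{w_j}\Bigr)^+du
\geq\int_{r_j}^{C_j}\Bigl(1-\frac{b\,y_j(u)}{w_j}\Bigr)\,du
=F_j-\frac{b\,p_j}{w_j}. \qedhere
\]
\end{proof}

\subsection{The Algorithm and Its Guarantee}

The online algorithm runs \textsc{DensityRates} whenever the alive set changes, and uses the returned rates until the next change. It never uses the job sizes, and by Lemma~\ref{lem:density} it is PF.

For a schedule $x$, the \emph{mean busy time}~\cite{Goe97} of job $j$ is
\[
M_j(x):=\frac1{p_j}\int_0^\infty t\,x_j(t)\,dt .
\]

\begin{lemma}[Comparison with mean busy times]
\label{lem:comparison}
If $Y=P_f$, then every schedule $x$ satisfies
\[
F\leq2\sum_{j\in J}w_jM_j(x).
\]
\end{lemma}

\begin{proof}
Multiply the inequality of Lemma~\ref{lem:early} by $x_j(t)/p_j$, integrate over $t$, and sum over the jobs. This gives
\[
F-\sum_{j\in J}w_jM_j(x)\leq\int_0^\infty\sum_{j\in J}\pi_j^\dn(t)\,x_j(t)\,dt .
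\]
Since $x(t)\in P_f$, the integrand is at most $\fh(\pi^\dn(t))$ by~\eqref{eq:edmonds}. By Lemma~\ref{lem:sorting}, Lemma~\ref{lem:density}, and~\eqref{eq:flow},
\[
\int_0^\infty\fh\bigl(\pi^\dn(t)\bigr)\,dt
\leq\frac12\int_0^H\fh\bigl(\pi(u)\bigr)\,du
=\frac12\int_0^Hw(A(u))\,du
=\frac F2 .
\]
Hence $F-\sum_jw_jM_j(x)\leq F/2$.
\end{proof}

A mean busy time never exceeds the completion time, so Lemma~\ref{lem:comparison} already gives the ratio $2$. To obtain the exact dependence on $n$, let $d_j:=p_j/\rho_j$ be the time that job $j$ needs when it runs alone, and let
\[
B:=\sum_{j\in J}w_jd_j .
\]

\begin{lemma}
\label{lem:alone}
Every schedule $x$ with completion times $T_j$ satisfies
\[
\sum_{j\in J}w_jM_j(x)\leq\sum_{j\in J}w_jT_j-\frac B2 .
\]
If all release dates are zero, then $\OPT\leq\frac{n+1}{2}B$.
\end{lemma}

\begin{proof}
The work done on job $j$ after a time $t\leq T_j$ is at most $\min\{p_j,\rho_j(T_j-t)\}$. Also $T_j\geq d_j$. Therefore
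\[
M_j(x)=\frac1{p_j}\int_0^{T_j}\!\!\int_t^{T_j}x_j(v)\,dv\,dt
\leq\int_0^{T_j}\min\Bigl\{1,\frac{T_j-t}{d_j}\Bigr\}\,dt
=T_j-\frac{d_j}{2}.
\]
This proves the first claim.

For the second, number the jobs so that $d_1/w_1\leq\cdots\leq d_n/w_n$, and run them one at a time in this order, each at its rate $\rho_j$. This schedule costs $B+\sum_{i<j}w_jd_i$. For $i<j$ we have $w_jd_i\leq w_id_j$, and so
\[
w_jd_i\leq\sqrt{w_jd_i\cdot w_id_j}\leq\frac{w_id_i+w_jd_j}{2}.
\]
Each job belongs to $n-1$ pairs, so the cost is at most $B+\frac{n-1}{2}B$.
\end{proof}

\begin{theorem}
\label{thm:main}
Consider $n$ jobs with arbitrary positive weights and release dates zero, and let the rate region be any polymatroid. Then PF satisfies
\[
\sum_{j\in J}w_jC_j\leq\Bigl(2-\frac{2}{n+1}\Bigr)\OPT .
\]
For every $n$, no deterministic non-clairvoyant algorithm has a smaller ratio on this class. No randomized one has a constant ratio below $2$ for all $n$.
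\end{theorem}

\begin{proof}
The cost of PF is $F$. Combining Lemmas~\ref{lem:comparison} and~\ref{lem:alone} and taking the infimum over schedules gives
\[
F\leq2\,\OPT-B\leq2\,\OPT-\frac{2}{n+1}\OPT .
\]
A single machine is the polymatroid with $f(S)=1$ for every nonempty $S$, so the lower bounds follow from Lemma~\ref{lem:lower}.
\end{proof}

\begin{remark}[Polynomial-time implementation]
The alive set changes at most $2n$ times. By Lemma~\ref{lem:polytime}, each call of \textsc{DensityRates} needs at most $n^2$ submodular minimizations. So for rational data and a value oracle for $f$, all rates are computed exactly in polynomial time.
\end{remark}

\section{A \texorpdfstring{$2$}{2}-Competitive Algorithm for Jobs with Several Modes}
\label{sec:modes}

In a polymatroid rate region, a unit of capacity gives the same amount of work to every job that can use it. We now allow each job to have its own efficiency on each resource, and to be limited by its own time as well.

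\begin{definition}[Polymatroid with modes]
Each job $j$ has a finite set $E_j$ of \emph{modes}. These sets are disjoint, and $P_f$ is a polymatroid on their union $E$. Each mode $e$ has a speed $s_e>0$ and a time coefficient $c_e\geq0$. The set of \emph{allocations} is
\[
Z:=\Bigl\{z\in P_f:\sum_{e\in E_j}c_ez_e\leq1\text{ for every }j\in J\Bigr\},
\]
and the rate region is
\[
Y:=\Bigl\{\Bigl(\sum_{e\in E_j}s_ez_e\Bigr)_{j\in J}:z\in Z\Bigr\}.
\]
As before, we assume that $\rho_j>0$ for every job. A schedule is specified by a measurable map $z:\R_+\to Z$.
\end{definition}

Section~\ref{sec:polymatroid} is the case of one mode per job, with $s_e=1$ and $c_e=0$. Here are two other cases.

\begin{itemize}
\item Suppose that each job runs on at most one machine at a time, at a speed depending on both the job and the machine. Each machine runs at most one job, and the busy machines must be independent in a given matroid. Let the modes be the job--machine pairs, let $c_e=1$, and let $f(S)$ be the rank of the set of machines appearing in $S$. By the matroid intersection theorem~\cite{Edm70}, $Z$ is the convex hull of the feasible assignments.
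\item Suppose that a job may use $k$ processors of one cluster at a time, and then runs at a known speed $\sigma$ depending on the job, the cluster, and $k$. Such a choice is a mode with $c_e=1/k$ and $s_e=\sigma/k$, and $z_e$ is the average number of processors it occupies. Let $f(S)$ be the total size of the clusters appearing in $S$. Then $Z$ requires the average load of each cluster to be at most its size.
\end{itemize}

The algorithm is again PF on the rate region $Y$.

\subsection{Mode Prices and Job Prices}

We split the price $\pi_j$ into a part paid for the polymatroid and a part paid for the job's own time.

\begin{lemma}[Splitting the prices]
\label{lem:split}
Let $\pi$ be the PF price vector for an alive set $A$. There are vectors $q\in\R_+^E$ and $\lambda\in\R_+^J$ such that
\begin{align}
s_e\pi_j&\leq q_e+c_e\lambda_j\qquad\text{for every }j\in J\text{ and }e\in E_j,\label{eq:cover}\\
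\fh(q)+\lambda(J)&=w(A).\label{eq:budget}
\end{align}
\end{lemma}

\begin{proof}
Let $y$ be the PF rate vector. On $A$, the gradient of the PF objective at $y$ is $\pi$. So $y$ maximizes $\sum_j\pi_jx_j$ over the vectors $x\in Y$ that vanish outside $A$. Since $Y$ is downward-closed and $\pi$ vanishes outside $A$, it is also a maximizer over all of $Y$. Hence
\[
\max_{z\in Z}\sum_{j\in J}\sum_{e\in E_j}s_e\pi_jz_e=\sum_{j\in A}\pi_jy_j=w(A).
\]
By linear programming duality, there are multipliers $\lambda_j\geq0$ for the constraints $\sum_{e\in E_j}c_ez_e\leq1$ such that
\[
w(A)=\lambda(J)+\max_{z\in P_f}\sum_{j\in J}\sum_{e\in E_j}(s_e\pi_j-c_e\lambda_j)z_e .
\]
Set $q_e:=(s_e\pi_j-c_e\lambda_j)^+$ for $e\in E_j$. Then~\eqref{eq:cover} holds. Since $P_f$ is downward-closed, the last maximum equals $\fh(q)$ by~\eqref{eq:edmonds}, which gives~\eqref{eq:budget}.
\end{proof}

Fix one such pair for each alive set. This defines price histories $q_e(u)$ and $\lambda_j(u)$, which we sort as in Section~\ref{subsec:sorted}. Inequality~\eqref{eq:cover} need not hold for the sorted prices at a common time, because $q_e$ and $\lambda_j$ may be large at different times. It does hold when the two times on the right add up to the time on the left.

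\begin{lemma}[Sorting a sum of two prices]
\label{lem:two-prices}
For every job $j$, every mode $e\in E_j$, and all $0\leq t\leq T$,
\[
s_e\,\pi_j^\dn(T)\leq q_e^\dn(t)+c_e\,\lambda_j^\dn(T-t).
\]
\end{lemma}

\begin{proof}
Let $b:=q_e^\dn(t)$ and $b':=\lambda_j^\dn(T-t)$. The set of $(u,\theta)\in\Omega$ with $\theta q_e(u)>b$ has measure at most $t$. The set with $\theta\lambda_j(u)>b'$ has measure at most $T-t$. Outside these two sets,~\eqref{eq:cover} gives
\[
\theta\pi_j(u)\leq\frac{b+c_eb'}{s_e}.
\]
Therefore $m_{\pi_j}\bigl((b+c_eb')/s_e\bigr)\leq T$, and so $\pi_j^\dn(T)\leq(b+c_eb')/s_e$.
\end{proof}

\subsection{The Guarantee}

\begin{lemma}[Comparison with completion times]
\label{lem:comparison-modes}
On a polymatroid with modes, every schedule with completion times $T_j$ satisfies
\[
F\leq2\sum_{j\in J}w_jT_j .
\]
\end{lemma}

\begin{proof}
Let $z(t)\in Z$ be the allocation of the schedule at time $t$. Fix a job $j$. By Lemmas~\ref{lem:early} and~\ref{lem:two-prices},
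\[
\begin{aligned}
w_j(F_j-T_j)
&\leq p_j\,\pi_j^\dn(T_j)
=\int_0^{T_j}\sum_{e\in E_j}z_e(t)\,s_e\,\pi_j^\dn(T_j)\,dt\\
&\leq\int_0^{T_j}\sum_{e\in E_j}z_e(t)\,q_e^\dn(t)\,dt
+\int_0^{T_j}\lambda_j^\dn(T_j-t)\sum_{e\in E_j}c_ez_e(t)\,dt\\
&\leq\int_0^\infty\sum_{e\in E_j}z_e(t)\,q_e^\dn(t)\,dt+\int_0^\infty\lambda_j^\dn(t)\,dt .
\end{aligned}
\]
The last step uses $\sum_{e\in E_j}c_ez_e(t)\leq1$. We sum over the jobs and apply~\eqref{eq:edmonds} to $z(t)\in P_f$. Then Lemma~\ref{lem:sorting} and~\eqref{eq:half} give
\[
\begin{aligned}
F-\sum_{j\in J}w_jT_j
&\leq\int_0^\infty\fh\bigl(q^\dn(t)\bigr)\,dt+\sum_{j\in J}\int_0^\infty\lambda_j^\dn(t)\,dt\\
&\leq\frac12\int_0^H\Bigl(\fh\bigl(q(u)\bigr)+\sum_{j\in J}\lambda_j(u)\Bigr)\,du .
\end{aligned}
\]
By~\eqref{eq:budget} and~\eqref{eq:flow}, the last expression equals $F/2$.
\end{proof}

\begin{theorem}
\label{thm:modes}
For jobs with arbitrary positive weights and release dates zero, PF is $2$-competitive on every polymatroid with modes. No non-clairvoyant algorithm, even a randomized one, has a smaller constant ratio on this class.
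\end{theorem}

\begin{proof}
The cost of PF is $F$, and Lemma~\ref{lem:comparison-modes} gives $F\leq2\,\OPT$. The class contains the single machine, so Lemma~\ref{lem:lower} gives the lower bound.
\end{proof}

\begin{remark}[Release dates]
\label{rem:release}
Lemmas~\ref{lem:comparison} and~\ref{lem:comparison-modes} allow arbitrary release dates for PF, and their proofs never use that the other schedule respects them. So the weighted flow time $F$ of PF is at most twice the optimal cost of the same jobs released at time zero. In particular,
\[
\sum_{j\in J}w_jC_j=\sum_{j\in J}w_jr_j+F\leq3\,\OPT .
\]
We do not claim that this constant is tight.
\end{remark}

\begin{remark}[Approximate rates]
The PF program need not be solved exactly. Let $0\leq\varepsilon<1$, and suppose that the rates $y\in Y$ used for each alive set $A$ are positive on $A$ and satisfy
\[
\max_{x\in Y}\sum_{j\in A}\frac{w_jx_j}{y_j}\leq(1+\varepsilon)\,w(A).
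\]
Then the left-hand side of~\eqref{eq:budget} is at most $(1+\varepsilon)w(A)$, and the rest of the proof is unchanged. The ratio in Theorem~\ref{thm:modes} becomes $2/(1-\varepsilon)$.
\end{remark}

\appendix

\section{Proof of the Single-Machine Lower Bounds}
\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Run a deterministic algorithm until time $1$ without reporting any completion, and let $a_j$ be the work it gives to job $j$. Then $\sum_ja_j\leq1$. Set $p_j:=a_j+\varepsilon/n$. These sizes are consistent with the run, so the algorithm has cost at least $n$. Running the jobs in increasing order of size completes the $i$th job by time $(1+\varepsilon)i/n$. Hence $\OPT\leq(1+\varepsilon)(n+1)/2$. Letting $\varepsilon\to0$ gives the ratio $\frac{2n}{n+1}=2-\frac2{n+1}$.

For the randomized bound, let the sizes be independent exponential variables of mean $1$. By memorylessness, completions occur at total rate at most $1$ under any non-clairvoyant algorithm. The $i$th completion therefore has expected time at least $i$, and the expected cost is at least $n(n+1)/2$. Running the jobs in increasing order of size gives
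\[
\mathbb E[\OPT]\leq\sum_j\mathbb E[p_j]+\sum_{i<j}\mathbb E[\min\{p_i,p_j\}]=n+\frac{n(n-1)}4=\frac{n(n+3)}4 .
\]
So the competitive ratio is at least $\frac{2(n+1)}{n+3}=2-\frac4{n+3}$.
\end{proof}

\section{Implementation of the Extraction Procedure}
\label{app:polytime}

The following is the standard discrete Newton method. Each submodular minimization takes polynomial time given a value oracle~\cite{GLS88}.

\begin{lemma}
\label{lem:polytime}
One call of \textsc{DensityRates} can be carried out with at most $n^2$ submodular minimizations.
\end{lemma}

\begin{proof}
There are at most $n$ iterations, so it suffices to implement each with $n$ minimizations. In iteration $i$, let $g(X):=f(X\mid D_{i-1})$, and let $X^*$ be a nonempty subset of $A\setminus D_{i-1}$ attaining the minimum ratio $\gamma_i$. We maintain a set $S\supseteq X^*$, starting from $S=A\setminus D_{i-1}$.

Let $\gamma:=g(S)/w(S)$, and find a set $S'\subseteq S$ minimizing the submodular function $g-\gamma w$. If the minimum is zero, then $\gamma_i=g(X^*)/w(X^*)\geq\gamma$, so $S$ attains the minimum ratio and we stop.

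Otherwise $S'$ is a nonempty proper subset of $S$, and $\gamma_i<\gamma$. By submodularity and the inequality $g(X^*\cap S')\geq\gamma_iw(X^*\cap S')$,
\[
g(S'\cup X^*)-g(S')\leq g(X^*)-g(X^*\cap S')\leq\gamma_i\,w(X^*\setminus S').
\]
If $X^*\setminus S'$ were nonempty, then $S'\cup X^*$ would have a smaller value of $g-\gamma w$ than $S'$. Hence $X^*\subseteq S'$, and we continue with $S'$ in place of $S$. The set shrinks in every round that does not stop, so there are at most $n$ rounds.
\end{proof}

\end{document}
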